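\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, booktabs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Long reducible slopes and packings of planar surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a one-cusped hyperbolic 3--manifold with a reducible Dehn filling along a slope of length greater than $5.83$. The longest reducible slopes previously known, due to Hoffman and Purcell, have lengths approaching $10/\sqrt{3}\approx 5.77$ when many cusps are allowed, and $4$ when there is one cusp. Our example comes from a horoball packing of a planar surface that disproves a conjecture of theirs. We also prove that every reducible filling involves a slope of length less than $5.99$, so the 6--Theorem is not sharp for these fillings, even asymptotically.
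\end{abstract}

\maketitle

\section{Introduction}

The 6--Theorem of Agol \cite{Agol} and Lackenby \cite{Lackenby}, together with geometrization, says that filling a cusped hyperbolic 3--manifold along slopes that are all longer than six produces a hyperbolic manifold. The constant is attained by toroidal fillings \cite{Agol, Adams}. For reducible fillings, Agol's argument gives the bound $6-12/k$, where $k$ is the number of times a reducing sphere meets the cores of the filling. Since $k$ may be large, this leaves open how close to six a reducible slope can be.

Hoffman and Purcell \cite{HP} took up this problem. Their main theorem gives reducible fillings of manifolds with many cusps in which every slope has length at least $10/\sqrt{3}-\epsilon$, where $10/\sqrt3=5.7735\dots$. They conjectured that this is optimal, in the following form: every horoball packing of a planar surface has a horoball of area less than $10/\sqrt{3}$ \cite[Conjecture~1.2]{HP}. For manifolds with one cusp, the longest reducible slopes they found have lengths approaching $4$. We know of no later improvement to either value. Our main result improves both.

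\begin{theorem}\label{thm:main}
There is a hyperbolic 3--manifold $M$ with exactly one cusp, and a slope $s$ of length greater than $5.83$ on its maximal cusp, such that $M(s)$ is reducible.
\end{theorem}

Throughout, 3--manifolds are orientable, and hyperbolic ones have finite volume unless we say otherwise. A \emph{planar surface} is a punctured sphere with a complete hyperbolic metric of finite area. A \emph{horoball packing} of it is a choice of horoball neighborhood of each cusp, with interiors embedded and disjoint. The area of such a neighborhood equals the length of its boundary.

The proof of Theorem~\ref{thm:main} has two parts. The first converts packings into slopes. This was done in \cite[Theorem~2.6]{HP} using a separate cusp of the 3--manifold for each puncture. We show that a single cusp suffices.

\begin{named}{Theorem~\ref{thm:onecusp}}
Suppose a planar surface has a horoball packing in which every cusp has area greater than $\ell$. Then there is a one-cusped hyperbolic 3--manifold $M$ and a slope $s$ of length greater than $\ell$ such that $M(s)\cong (S^2\times S^1)\#Y$, where $Y\not\cong S^3$.
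\end{named}

The second part is Proposition~\ref{prop:packing}, which gives an explicit packing with all cusp areas greater than $5.83$. In particular, the conjecture of Hoffman and Purcell is false.

It is then natural to ask whether the lengths can be pushed all the way to six. They cannot.

\begin{theorem}\label{thm:upper}
Let $M$ be a hyperbolic 3--manifold with disjoint embedded cusp neighborhoods, and let $s_1,\dots,s_n$ be slopes on distinct cusps. If $M(s_1,\dots,s_n)$ is reducible, then some $s_i$ has length less than $5.99$.
\end{theorem}

We also find that the optimal constant is the same for one-cusped manifolds as for all manifolds (Corollary~\ref{cor:L}). We do not determine its exact value.

\section{Reducible fillings with one cusp}

This section is devoted to the following result.

\begin{theorem}\label{thm:onecusp}
Suppose a planar surface has a horoball packing in which every cusp has area greater than $\ell$. Then there is a one-cusped hyperbolic 3--manifold $M$ and a slope $s$ of length greater than $\ell$ such that $M(s)\cong (S^2\times S^1)\#Y$, where $Y\not\cong S^3$.
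\end{theorem}

We first join the rank one cusps of a Fuchsian manifold in a cycle, forming one cusp of rank two. This is a combination in the sense of Maskit \cite{Maskit}. We then close up the remaining end with the circle packing method of Brooks \cite{Brooks86}, which is also used in \cite{HP, PS, FPS}.

\begin{lemma}\label{lem:cycle}
Let $F$ be a planar surface with $n$ cusps and a packing whose cusp areas all exceed $A$. There is a geometrically finite hyperbolic 3--manifold $N$, of infinite volume, with these properties.
\begin{enumerate}
\item The conformal boundary of $N$ is compact, and $N$ has exactly one cusp, which has rank two.
\item $F$ embeds in $N$ as a totally geodesic surface, and some loop in $N$ crosses $F$ exactly once.
\item The cusp has an embedded horoball neighborhood $C$ such that $F\cap\partial C$ consists of $n$ coherently oriented curves of length $A$.
\end{enumerate}
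\end{lemma}

\begin{proof}
Shrink each cusp neighborhood to have area $A$. Write $F=\HH^2/G$, and let $G$ act on $\HH^3=\{(z,t): z\in\CC,\ t>0\}$, with $\HH^2=\{\im z=0\}$. For each lift of each cusp, choose coordinates, using an element of $\PSL(2,\RR)$, in which the lift is at $\infty$ and its stabilizer is generated by $z\mapsto z+A$. To this lift we associate the horoball $\{t\ge1\}$ and the two half-spaces $\{\pm\im z>2\}$.

The horoballs meet $\HH^2$ in the lifts of the cusp neighborhoods of $F$. Hence the change of coordinates between two different lifts is a real matrix whose lower left entry has absolute value at least $1$. In the coordinates of one lift, the other horoballs therefore have Euclidean diameter at most $1$, and the other half-spaces are bounded by circles of diameter at most $1/2$ tangent to $\RR$. All of these lie in the slab $|\im z|\le 1/2$. So the half-spaces are pairwise disjoint, and each meets only its own horoball.

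Remove the half-spaces and take the quotient by $G$. The result has $2n$ totally geodesic boundary components
\[ B_k^{\pm}=\{\im z=\pm2\}/\langle z\mapsto z+A\rangle, \qquad k\in\ZZ/n, \]
two for each cusp of $F$. Form $N$ by gluing $B_k^+$ to $B_{k+1}^-$ via $(z,t)\mapsto(z-4i,t)$, in the respective coordinates. The $n$ quotients of the regions $\{t\ge1,\ |\im z|\le2\}$ fit together into an embedded rank two cusp neighborhood $C$, whose boundary is a rectangular torus of size $A\times 4n$. Outside the horoballs, distinct boundary planes are a definite distance apart, so $N$ is complete. This proves (3).

The gluing joins the positive side of $F$ to its negative side, which proves (2). What remains of the conformal boundary of $\HH^3/G$ is two compact truncated copies of $F$, and these glue up to a closed surface. The union of $N$ and this surface is compact outside the interior of $C$. Thus $N$ is geometrically finite \cite{Marden}, and (1) holds.
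\end{proof}

Recall that Kleinian groups $\Gamma_j$ \emph{converge geometrically} to $\Gamma$ if every element of $\Gamma$ is a limit of elements $g_j\in\Gamma_j$, and every subsequential limit of such a sequence lies in $\Gamma$. The next lemma is standard.

\begin{lemma}\label{lem:limit}
Let torsion-free Kleinian groups $\Gamma_j$ converge geometrically to $\Gamma$. Let $P<\Gamma$ be the group of a rank two cusp, and let $\rho_j\colon P\to\Gamma_j$ be isomorphisms onto parabolic subgroups that converge to the inclusion. If $s\in P$ has length greater than $\ell$ on the boundary of some embedded cusp neighborhood, then so does $\rho_j(s)$ for all large $j$.
\end{lemma}

\begin{proof}
Arrange that the given neighborhood lifts to $\{t>1\}$. Then every element of $\Gamma$ that moves $\infty$ has lower left entry of modulus at least $1$. After conjugating by elements tending to the identity, $\rho_j(P)$ fixes $\infty$. It suffices to show, for each $u>1$, that $\{t>u\}$ projects to an embedded cusp neighborhood in $\HH^3/\Gamma_j$ for large $j$.

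If not, then along a subsequence there are $g_j\in\Gamma_j$ with lower left entries $0<|c_j|<1/u$. By Shimizu's lemma, $|c_j|$ is bounded away from zero. Multiplying on both sides by elements of $\rho_j(P)$ does not change $c_j$, and lets us assume that $g_j(\infty)$ and $g_j^{-1}(\infty)$ are bounded in $\CC$. Then all entries of $g_j$ are bounded. A subsequence converges to an element of $\Gamma$ with $0<|c|<1$, a contradiction.
\end{proof}

We use Brooks' theorem in the following form, where $\Omega$ denotes the domain of discontinuity.

\begin{theorem}[Brooks \cite{Brooks86}]\label{thm:brooks}
Let $\Gamma$ be a torsion-free geometrically finite Kleinian group with $\Omega(\Gamma)/\Gamma$ compact and nonempty. There are quasiconformal homeomorphisms $\phi_j$ of the sphere, converging uniformly to the identity, such that $\Gamma_j=\phi_j\Gamma\phi_j^{-1}$ is Kleinian and $\Omega(\Gamma_j)$ has a $\Gamma_j$--invariant circle packing, finite modulo $\Gamma_j$, with triangular interstices. All circles and interstices may be taken to have spherical diameter at most $1/j$.
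\end{theorem}

The control on diameters is made explicit by Fuchs, Purcell and Stewart \cite[Section~2.5]{FPS}. They assume that $\Gamma$ is convex cocompact, so we recall why compactness of $\Omega(\Gamma)/\Gamma$ is enough. Compactness allows one to place finitely many small circles on $\Omega(\Gamma)/\Gamma$, leaving only small triangular and quadrilateral interstices. Only finitely many translates of a compact subset of $\Omega(\Gamma)$ exceed a given diameter, so all the lifts can be made small. By \cite{Brooks85}, each quadrilateral has arbitrarily small quasiconformal deformations that can be packed by finitely many circles. Spread the Beltrami coefficients of these deformations by the group generated by $\Gamma$ and the reflections in the circles, and extend by zero. The normalized solution of the Beltrami equation is $\phi_j$. A rank two cusp has no effect on any of these steps.

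\begin{proof}[Proof of Theorem~\ref{thm:onecusp}]
Choose $A>\ell$ smaller than every cusp area, and let $N=\HH^3/\Gamma$ be given by Lemma~\ref{lem:cycle}. Let $s$ be the slope of $F$ on $\partial C$.

\smallskip
\textbf{Step 1: Close up the end.}
Apply Theorem~\ref{thm:brooks}. Each interstice has a dual circle through its three vertices. The disk it bounds lies in the union of the interstice and the three adjacent disks, so it is also small. Remove from $\HH^3$ the open half-spaces over all the packing disks and dual disks. This leaves a convex set $\widetilde X_j$, and any compact subset of $\HH^3$ lies in $\widetilde X_j$ for large $j$.

The quotient $X_j=\widetilde X_j/\Gamma_j$ is the scooped manifold of \cite[Section~3.1]{FPS}. It is compact apart from the rank two cusp and finitely many ideal vertices at the points of tangency, so it has finite volume. Each of its edges joins a packing face to a dual face at a right angle. Its interior is homeomorphic to $\HH^3/\Gamma_j$, and hence to $N$ by the equivariant extension of $\phi_j$ \cite[Corollary~B.23]{McMullen}.

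Double $X_j$ along its dual faces, and then double the result along its totally geodesic boundary. We obtain a finite volume hyperbolic manifold $W_j=\HH^3/\Lambda_j$, made of four copies of $X_j$, with $\Gamma_j<\Lambda_j$.

The groups $\Lambda_j$ converge geometrically to $\Gamma$. Indeed, each $\gamma\in\Gamma$ is the limit of $\phi_j\gamma\phi_j^{-1}$. Conversely, suppose $g_j\in\Lambda_j$ converges along a subsequence. Elements of $\Lambda_j\smallsetminus\Gamma_j$ move the interior of $\widetilde X_j$ off itself, so eventually $g_j\in\Gamma_j$. Then $\phi_j^{-1}g_j\phi_j\in\Gamma$ has the same limit, which lies in $\Gamma$ by discreteness.

By Lemma~\ref{lem:limit}, we can fix $j$ so that $s$ has length greater than $\ell$ on an embedded cusp neighborhood in $W=W_j$. We regard $F$ as a properly embedded surface in the first copy of $X_j$, and continue to write $C$ for the cusp it meets.

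\smallskip
\textbf{Step 2: Fill the other cusps.}
Fill every cusp of $W$ except $C$, along slopes whose lengths tend to infinity. By Thurston's hyperbolic Dehn surgery theorem \cite[Section~5.8]{Thurston}, \cite[Chapter~E]{BP}, the filled manifolds are eventually hyperbolic and converge geometrically to $W$, with the holonomy of $C$ converging as well. By Lemma~\ref{lem:limit}, one of them is a one-cusped manifold $M$ in which $s$ has length greater than $\ell$.

\smallskip
\textbf{Step 3: Identify the filling.}
In $M(s)$, the surface $F$ caps off to a sphere that some loop crosses exactly once. Hence $M(s)\cong(S^2\times S^1)\#Y$ for some $Y$.

Let $F'$ be the copy of $F$ in a second copy of $X_j$. By Lemma~\ref{lem:cycle}(3), every peripheral loop of $W$ has intersection number divisible by $n$ with both $F$ and $F'$. So these intersection numbers define a homomorphism $H_1(M(s))\to(\ZZ/n)^2$. It is onto, by Lemma~\ref{lem:cycle}(2) applied in the two copies. Thus $H_1(M(s))$ is not cyclic, and $Y\not\cong S^3$.
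\end{proof}

\section{Packings of planar surfaces with large cusps}

We now build the packing to which Theorem~\ref{thm:onecusp} will be applied.

\begin{prop}\label{prop:packing}
There is a planar surface with a horoball packing in which every cusp has area greater than $5.83$.
\end{prop}

\subsection{Decorated triangulations}
We use the coordinates of Penner \cite{Penner}. Fix an ideal triangulation of a punctured sphere. Any assignment of a positive number $\lambda(e)$ to each edge determines a complete hyperbolic structure and a horocycle about each cusp. The signed distance along $e$ between the horocycles at its ends is $2\log\lambda(e)$. In a triangle whose sides have $\lambda$--lengths $a,b,c$, the corner opposite the side $a$ has area
\begin{equation}\label{eq:corner}
a/(bc).
\end{equation}
The area of a cusp is the sum of the areas of its corners. The following is essentially \cite[Lemma~3.4]{HP}.

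\begin{lemma}\label{lem:embedded}
If every $\lambda$--length is at least $1$ and every corner has area less than $2$, then the horocycles bound a horoball packing.
\end{lemma}

\begin{proof}
A corner of area less than $2$ does not reach the opposite side of its triangle. So in the universal cover, each horoball is covered by the triangles incident to its center. Two overlapping horoballs would then be centered at the ends of an edge, which would have $\lambda<1$.
\end{proof}

Suppose an edge of $\lambda$--length $c$ is the diagonal of a quadrilateral whose sides have $\lambda$--length $1$. Call the two vertices opposite the edge its \emph{tips}. By \eqref{eq:corner}, the quadrilateral contributes area $c$ at each tip, and $2/c$ at each endpoint of the edge.

Hoffman and Purcell built their packing from these quadrilaterals on a subdivided icosahedron, and we borrow both ingredients. Near a vertex of the icosahedron, their other vertices are each an endpoint of two lengthened edges and a tip of two. The areas there are close to $2c+4/c$, which equals the area $5c$ of the degree five vertex when both are $10/\sqrt3$.

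We will lengthen only alternate rows of edges, so that a typical vertex they touch has area close to $3+c+2/c$. This is at least $3+2\sqrt2>5.828$ for every $c$. We will also replace each degree five vertex by a pentagon.

\subsection{The triangulated surface}
Divide each face of the icosahedron into $m^2$ triangles by lines parallel to its sides, with $m=10^4$. We will make the same modification within distance $4000$ of each of the twelve original vertices, and give all other edges $\lambda$--length $1$. The twelve modifications do not interact, so fix one original vertex $o$.

The five original edges at $o$ give rays $r_0,\dots,r_4$ in cyclic order. Let $\Sigma_k$ be the sector between $r_k$ and $r_{k+1}$, with indices modulo $5$. Give the vertices of each sector lattice coordinates $(x,y)$, where $x,y\ge0$ and $o=(0,0)$, using the following axes.
\[
\begin{array}{c|ccccc}
 &\Sigma_0&\Sigma_1&\Sigma_2&\Sigma_3&\Sigma_4\\ \hline
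x\text{--axis}&r_1&r_1&r_3&r_3&r_4\\
y\text{--axis}&r_0&r_2&r_2&r_4&r_0
\end{array}
\]
The vertex $(x,y)$ is at distance $x+y$ from $o$.

For $x,y\ge1$, the \emph{rung} $e(x,y)$ is the edge joining $(x-1,y)$ to $(x,y-1)$. Its tips are $(x-1,y-1)$ and $(x,y)$, and its \emph{level} is $x+y-1$. Every triangle in a sector has exactly one rung among its sides.

Let $P_k$ be the vertex of $r_k$ adjacent to $o$. Delete $o$ and its five edges. This leaves a pentagon $P_0P_1P_2P_3P_4$, whose sides are the rungs $e(1,1)$. Triangulate it by the diagonals $P_0P_2$ and $P_2P_4$. Finally, regard all the remaining vertices as punctures.

\subsection{The packing}
Write $\lambda(x,y)$ for the $\lambda$--length of $e(x,y)$, and put
\[ d=1.465,\qquad c_j=\max\{1,\ 1.366-10^{-4}(j-2)\}\quad\text{for } j\ge2. \]
Thus $c_j=1$ for $j\ge3662$. Assign $\lambda$--lengths as follows.
\begin{enumerate}
\item[(A)] Both diagonals of the pentagon have $\lambda$--length $d$.
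\item[(B)] In $\Sigma_1$ and $\Sigma_2$, set $\lambda(x,y)=c_{x+y-1}$ for even $x$. In $\Sigma_0$ and $\Sigma_3$, set $\lambda(x,y)=c_{x+y-1}$ for odd $x\ge3$.
\item[(C)] In $\Sigma_0$ and $\Sigma_3$, set $\lambda(1,2)=1.09$, $\lambda(1,3)=1.11$ and $\lambda(1,4)=1.03$. In $\Sigma_4$, set $\lambda(1,2)=\lambda(2,1)=\lambda(2,2)=1.06$.
\end{enumerate}
Every other edge has $\lambda$--length $1$. The assignment is invariant under the reflection that exchanges $r_k$ and $r_{4-k}$.

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
All $\lambda$--lengths lie in $[1,d]$, so all corners have area at most $d<2$. By Lemma~\ref{lem:embedded} we have a horoball packing, and it remains to compute the areas.

A vertex $(x,y)$ in the interior of a sector has area
\begin{equation}\label{eq:interior}
\Bigl(\lambda(x,y)+\frac{2}{\lambda(x,y+1)}\Bigr)+\Bigl(\lambda(x+1,y+1)+\frac{2}{\lambda(x+1,y)}\Bigr).
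\end{equation}
A vertex on a ray, at distance $j\ge2$ from $o$, receives from each adjacent sector the area
\begin{equation}\label{eq:ray}
\lambda(j+1,1)+\frac2{\lambda(j,1)}\qquad\text{or}\qquad\lambda(1,j+1)+\frac{2}{\lambda(1,j)},
\end{equation}
according as the ray is the $x$--axis or the $y$--axis of that sector.

First consider the vertices, other than $P_1$ and $P_3$, that are endpoints or tips of rungs in (B). These are the interior vertices of $\Sigma_1$ and $\Sigma_2$, the interior vertices of $\Sigma_0$ and $\Sigma_3$ with $x\ge2$, and the vertices of $r_1$ and $r_3$. None is an endpoint or a tip of a rung in (C).

Let such a vertex be at distance $j$ from $o$. If it is interior, then exactly one of $x$ and $x+1$ has the parity required in (B). So one bracket in \eqref{eq:interior} equals $3$, and the other equals $c_{j\pm1}+2/c_j$. If it lies on $r_1$ or $r_3$, then the two adjacent sectors use opposite parities. So exactly one of its two rungs $e(j,1)$, and exactly one of its two rungs $e(j+1,1)$, is listed in (B).

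In both cases the area is $3+c_{j\pm1}+2/c_j$. Since $c+2/c$ is decreasing on $[1,\sqrt2]$, this is at least
\begin{equation}\label{eq:far}
3+1.366+\frac{2}{1.366}-10^{-4}>5.83012-0.0001>5.83.
\end{equation}

Next, by \eqref{eq:corner}, the pentagon contributes
\[ 1+1/d \ \text{ at } P_0,\qquad d\ \text{ at }P_1,\qquad 2/d+1/d^2\ \text{ at }P_2. \]
Each $P_k$ has four more corners. Two of them have area $1$, and the other two are tips of rungs of level two. This gives the first three rows of Table~\ref{tab:areas}. The other rows list the endpoints of the rungs in (C), up to the reflection, with areas computed from \eqref{eq:interior} and \eqref{eq:ray}. Every entry exceeds $5.83$.

Any vertex not yet considered has degree six and is not an endpoint of an edge with $\lambda>1$. Its corners all have area at least $1$, so its area is at least $6$.
\end{proof}

\begin{table}[ht]
\begin{tabular}{lll}
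Vertex & Area & Value\\ \midrule
$P_0$ & $(1+1/d)+2+1.09+1.06$ & $5.8325\dots$\\
$P_1$ & $d+2+1+1.366$ & $5.831$\\
$P_2$ & $(2/d+1/d^2)+2+1+1$ & $5.8311\dots$\\
$(0,2)$ on $r_0$ & $1.11+2/1.09+1+2/1.06$ & $5.8316\dots$\\
$(0,3)$ on $r_0$ & $1.03+2/1.11+3$ & $5.8318\dots$\\
$(0,4)$ on $r_0$ & $1+2/1.03+3$ & $5.9417\dots$\\
$(1,1)$ in $\Sigma_0$ & $1+2/1.09+3$ & $5.8348\dots$\\
$(1,2)$ in $\Sigma_0$ & $1.09+2/1.11+3$ & $5.8918\dots$\\
$(1,3)$ in $\Sigma_0$ & $1.11+2/1.03+3$ & $6.0517\dots$\\
$(1,1)$ in $\Sigma_4$ & $1+2/1.06+1.06+2/1.06$ & $5.8335\dots$\\
$(1,2)$ in $\Sigma_4$ & $1.06+2+1+2/1.06$ & $5.9467\dots$\\
\end{tabular}
\smallskip
\caption{Cusp areas near the pentagon.}\label{tab:areas}
\end{table}

\begin{remark}
A much smaller surface already disproves the conjecture in \cite{HP}. Replace $10^{-4}$ by $1/20$ in the definition of $c_j$. Only vertices within distance $10$ of an original vertex are then affected, so we may take $m=21$. Table~\ref{tab:areas} is unchanged, and \eqref{eq:far} gives areas greater than $5.78>10/\sqrt3$. This surface has $4400$ cusps.
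\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
Apply Theorem~\ref{thm:onecusp}, with $\ell=5.83$, to the packing of Proposition~\ref{prop:packing}. The resulting manifold $M(s)$ is a nontrivial connected sum, and so is reducible. \qed

\section{Upper bounds for reducible slopes}

Theorem~\ref{thm:upper} will follow from a bound for surfaces.

\begin{prop}\label{prop:upper}
Every horoball packing of a planar surface has a cusp of area less than $5.99$.
\end{prop}

B\"or\"oczky's density bound \cite{Boroczky} shows that the average cusp area is less than six, but the average can be arbitrarily close to six. We will instead average over a well chosen set of cusps containing all those of degree at most five.

\subsection{Canonical triangulations}
Fix a packing of a planar surface, and subdivide its Epstein--Penner decomposition \cite{EP} into ideal triangles. Every $\lambda$--length is at least $1$. If an edge of $\lambda$--length $a$ lies between triangles with sides $a,b,c$ and $a,b',c'$, then convexity of the Epstein--Penner hull gives \cite{Penner}
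\begin{equation}\label{eq:delaunay}
\frac{b^2+c^2-a^2}{bc}+\frac{b'^2+c'^2-a^2}{b'c'}\ \ge\ 0.
\end{equation}

For a triangle $T$ with corner areas $\alpha,\beta,\gamma$, define
\[ h(T)=\max\{1,\alpha,\beta,\gamma\},\qquad \delta(T)=3-\alpha-\beta-\gamma. \]
Call $T$ \emph{wide} if $h(T)>3/2$. The \emph{support} of a wide triangle is its neighbor across the side opposite its largest corner.

\begin{lemma}\label{lem:local}
Let $T$ be a triangle, and write $h=h(T)$.
\begin{enumerate}
\item The $\lambda$--lengths of $T$ satisfy the strict triangle inequalities, and $h<2$.
\item At most one corner of $T$ has area greater than $1$, and
\[ \delta(T)\ \ge\ 3-h-\frac2h\ =\ \frac{(h-1)(2-h)}{h}\ \ge\ 0. \]
\item If $T$ is the support of a wide triangle, then $\delta(T)>0.31$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (1) is due to Penner; we include the argument. Suppose some triangle has $a\ge b+c$, and choose one with $a$ largest. The first term of \eqref{eq:delaunay} is at most $-2$, so the second is at least $2$. This says $|b'-c'|\ge a$, contradicting the choice of $a$. Hence every corner has area $a/(bc)<1/b+1/c\le2$.

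By \eqref{eq:corner}, the product of the corners at the two ends of a side of $\lambda$--length $a$ is $1/a^2\le1$. So if one corner has area $h>1$, the others have area at most $1/h$. This proves (2), the case $h=1$ being clear.

For (3), let the wide triangle have sides $a,b,c$ with $a>\frac32bc$. Then $a>3/2$, and $a^2>2b^2c^2\ge b^2+c^2$. By \eqref{eq:delaunay}, the sides $a,b',c'$ of $T$ satisfy $a^2<b'^2+c'^2$. Let $\alpha$ be the corner of $T$ opposite $a$, and let $\beta\ge\gamma$ be the others. Using (1) for the last inequality, we have
\[ \alpha<\beta+\gamma,\qquad \alpha\beta\le1,\qquad \beta\gamma<\tfrac49,\qquad \beta<\tfrac1a+1<\tfrac53. \]
If $\beta\le3/4$, then $\beta+\gamma\le\frac34+\frac{16}{27}$, so $\alpha+\beta+\gamma<\frac{145}{54}<2.69$. Otherwise $\alpha+\beta+\gamma\le\beta+13/(9\beta)$. This convex function is less than $2.68$ at both $\beta=3/4$ and $\beta=5/3$.
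\end{proof}

\subsection{Averaging over a set of cusps}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Suppose that every cusp has area at least $5.99$. View the triangulation as one of the sphere, allowing loops and multiple edges. Corners have area less than $2$, so no vertex has degree one. Hence the three sides of each triangle are distinct edges.

\smallskip
\textbf{Step 1: Define a function on sets of vertices.}
Give each triangle the weight $\delta(T)$, and then transfer weight $0.025$ to each wide triangle from its support. Call the resulting weights $w(T)$. A triangle supports at most three others. So by Lemma~\ref{lem:local}, supports have $w>0.235$, wide triangles have $w\ge0.025$, and all other triangles have $w=\delta\ge0$.

For a set $S$ of vertices, let $e(S)$ be the number of edges with both ends in $S$, and let $k(S)$ be the number of components of the graph induced on $S$. Put $\mu(S)=3|S|-e(S)$. Write $T\subset S$ if all three corners of $T$ are at vertices of $S$. Define
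\[ B(S)=0.01\,|S|+0.012\,\mu(S)+0.1224\,k(S),\qquad E(S)=B(S)-\sum_{T\subset S}w(T). \]
In $B$, each vertex counts $0.046$ and each edge counts $-0.012$. Adding the vertices of a triangle $T$ to $S$ therefore increases $B$ by at most
\begin{equation}\label{eq:costs}
\begin{aligned}
0.046-2(0.012)&=0.022 &&\text{if $T$ has two corners in $S$,}\\
2(0.046)-3(0.012)&=0.056 &&\text{if $T$ has one corner in $S$,}\\
3(0.046)-3(0.012)+0.1224&=0.2244 &&\text{if $T$ has no corner in $S$.}
\end{aligned}
\end{equation}
From now on, let $S$ minimize $E$. Then $E(S)\le E(\emptyset)=0$. Also, any enlargement of $S$ increases $B$ by at least the total weight of the triangles it gains.

\smallskip
\textbf{Step 2: Find what $S$ contains.}
By \eqref{eq:costs}, every support satisfies $T\subset S$. Each wide triangle then has at least two corners in $S$, so by \eqref{eq:costs} it too satisfies $T\subset S$. Thus all transfers of weight occur among triangles $T\subset S$, and
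\begin{equation}\label{eq:weights}
\sum_{T\subset S}w(T)=\sum_{T\subset S}\delta(T).
\end{equation}
Every other triangle has $h\le3/2$ and $w=\delta\ge(h-1)/3$.

Suppose $v\notin S$ has degree at most five. The sum of $h(T)-1$ over the triangles at $v$ is at least $5.99-5$, by Lemma~\ref{lem:local}(2). So these triangles have total weight at least $0.33$. Adding them one at a time, in cyclic order, increases $B$ by at most $0.2244+4(0.022)=0.3124$. This contradicts minimality. So every vertex outside $S$ has degree at least six, and Euler's formula gives
\begin{equation}\label{eq:kappa}
\kappa:=\sum_{v\in S}(6-\deg v)\ \ge\ 12.
\end{equation}
Moreover, a vertex outside $S$ is joined to $S$ by at most three edges, since $0.046-4(0.012)<0$.

Let $\partial S$ denote the set of triangles with one or two corners in $S$. Each $T\in\partial S$ has $\delta(T)\le0.056$, by \eqref{eq:costs}. The concave function $3-h-2/h$ exceeds $0.056$ at both $12/11$ and $3/2$, so $h(T)<12/11$. Lemma~\ref{lem:local}(2) now gives
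\begin{equation}\label{eq:feed}
h(T)-1\le\tfrac65\,\delta(T)\qquad\text{for } T\in\partial S.
\end{equation}

\smallskip
\textbf{Step 3: Compare $S$ with its neighborhood.}
Write $e,\mu,k$ for the values at $S$. Let $t_i$ be the number of triangles with exactly $i$ corners in $S$. Counting sides and corners,
\[ 2e=t_2+3t_3,\qquad 6|S|-\kappa=t_1+2t_2+3t_3. \]
The subcomplex of the sphere spanned by $S$ has Euler characteristic $\chi=|S|-e+t_3\le k+1$. The two equations give $t_1+t_2=2\mu-\kappa$ and $t_1-t_2=6\chi-\kappa$. By \eqref{eq:kappa},
\begin{equation}\label{eq:euler}
t_1-t_2\le6k,\qquad t_1=\mu+3\chi-\kappa\le\mu+3k.
\end{equation}

Let $U$ be the set of vertices outside $S$ that are adjacent to $S$, and let $u\in U$. Call an end of an edge at $u$ \emph{inward} if the edge leads to $S$. By Step~2, at least one end at $u$ is inward and at least three are not. Reading cyclically around $u$, we draw two conclusions.

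First, at least two corners at $u$ lie between an inward end and one that is not inward. Such corners belong to triangles with exactly one corner in $S$, and each of those triangles has two of them. Hence $|U|\le t_1$.

Second, at least two ends at $u$ are not inward but are next to an inward end. These belong to edges with both endpoints in $U$. Hence $e(U)\ge|U|$.

Exactly $t_1+t_2$ edges join $S$ to $U$. Therefore
\[ \mu(S\cup U)-\mu=3|U|-e(U)-(t_1+t_2)\le t_1-t_2. \]
Also $k(S\cup U)\le k$, and every $T\in\partial S$ satisfies $T\subset S\cup U$. Minimality and \eqref{eq:euler} give
\begin{equation}\label{eq:collar}
\sum_{T\in\partial S}\delta(T)\ \le\ 0.01\,t_1+0.012\,(t_1-t_2)\ \le\ 0.01\,\mu+0.102\,k.
\end{equation}

\smallskip
\textbf{Step 4: Add up the areas.}
There are $6|S|-\kappa$ corners at vertices of $S$. Compare the area of each with $1$. A triangle $T\subset S$ contributes an excess of $-\delta(T)$, and a triangle $T\in\partial S$ contributes at most $h(T)-1$. By \eqref{eq:kappa}, \eqref{eq:feed} and \eqref{eq:collar},
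\[ 5.99\,|S|\ \le\ 6|S|-12-\sum_{T\subset S}\delta(T)+\tfrac65\,(0.01\,\mu+0.102\,k). \]
By \eqref{eq:weights}, this says that $E(S)\ge12$. But $E(S)\le0$, a contradiction.
\end{proof}

\subsection{Reducible fillings}
The passage from slopes back to surfaces is due to Agol and Lackenby, and is used in the same way in \cite[Section~1]{HP}.

\begin{lemma}\label{lem:pleat}
Let $M$ and $s_1,\dots,s_n$ be as in Theorem~\ref{thm:upper}, with $M(s_1,\dots,s_n)$ reducible. If every $s_i$ has length at least $\ell$, then some planar surface has a horoball packing with all cusp areas at least $\ell$.
\end{lemma}

\begin{proof}
A reducing sphere that meets the cores of the filling minimally gives an essential punctured sphere in $M$. It has at least three punctures, and each has one of the slopes $s_i$; see \cite[Chapter~8]{Purcell}. Pleat this surface, as in \cite[Lemma~4.1]{Agol}. The proof of \cite[Theorem~5.1]{Agol} shows that, in the induced hyperbolic metric, the punctures have disjoint embedded horoball neighborhoods whose boundaries are at least as long as the corresponding slopes.
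\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If every $s_i$ had length at least $5.99$, then Lemma~\ref{lem:pleat} would contradict Proposition~\ref{prop:upper}.
\end{proof}

\begin{corollary}\label{cor:L}
The following three suprema have a common value $L$, and $5.83<L\le5.99$:
\begin{enumerate}
\item the supremum of the smallest cusp area, over horoball packings of planar surfaces;
\item the supremum of the slope length, over reducible fillings of one-cusped hyperbolic 3--manifolds;
\item the supremum of the shortest slope length, over reducible fillings of all hyperbolic 3--manifolds.
\end{enumerate}
\end{corollary}

\begin{proof}
The first is at most the second by Theorem~\ref{thm:onecusp}. The second is clearly at most the third, and the third is at most the first by Lemma~\ref{lem:pleat}. The bounds come from Propositions~\ref{prop:packing} and~\ref{prop:upper}.
\end{proof}

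Hoffman and Purcell end their paper by asking separately for the maximal slope length with one cusp and with several. For reducible slopes, Corollary~\ref{cor:L} shows that allowing several cusps does not raise the supremum. Table~\ref{tab:summary} compares the earlier bounds with ours.

\begin{table}[ht]
\begin{tabular}{lccc}
 & One cusp & Any number of cusps & Upper bound\\ \midrule
Earlier work \cite{HP, Agol, Lackenby} & $4$ & $10/\sqrt3$ & $6$\\
This paper & $5.83$ & $5.83$ & $5.99$\\
\end{tabular}
\smallskip
\caption{Lower and upper bounds on the supremum of the lengths of reducible slopes.}\label{tab:summary}
\end{table}

We have not optimized either constant, and we close with two questions.

\begin{question}
What is the value of $L$, and is it attained by a planar surface with finitely many cusps?
\end{question}

\begin{question}
How long can a reducible slope $s$ on a one-cusped manifold $M$ be, if $M(s)$ is required to be a rational homology sphere?
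\end{question}

\end{document}
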